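\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\rd}{\mathrm{d}}
\newcommand{\Ha}{\mathcal{H}}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\Ree}{Re}
\DeclareMathOperator{\Imm}{Im}
\DeclareMathOperator{\diag}{diag}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{ex}[theorem]{Example}

\begin{document}

\title[Ancient Lagrangian flows and Lawlor necks]{Ancient Lagrangian flows and Lawlor necks: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Lambert, Lotay and Schulze proved that an exact, almost calibrated, ancient Lagrangian mean curvature flow in $\C^n$ which blows down to two transverse planes is a pair of planes or a Lawlor neck. We give a short proof in all dimensions, assuming only a bound on the Lagrangian angle in place of the almost calibrated condition. It includes the classification of the static solutions, and uses no Floer theory, no \L ojasiewicz--Simon inequality and no theorem on uniqueness of tangent cones.
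\end{abstract}

\maketitle

\section{Introduction}

Rescaling Lagrangian mean curvature flow (LMCF) near a singularity produces ancient solutions, and one would like to recognise such a solution from its blow-down. The simplest singular blow-down is a pair of transverse planes. This case was settled by Lambert, Lotay and Schulze \cite[Theorem 1.1]{LLS}, and the purpose of this note is to give a simpler proof of their theorem, in the following form.

\begin{theorem}\label{thm:main}
Let $n\geq2$ and let $(L_t)_{t<0}$ be an exact, zero-Maslov, ancient solution to LMCF in $\C^n$ whose area ratios and Lagrangian angle are bounded, see \eqref{eq:bounds}. If one of its blow-downs is the union of two transverse planes $P_1,P_2$, each of multiplicity one, then $L_t$ does not depend on $t$ and is either
\begin{itemize}
\item[(a)] a translate of $P_1\cup P_2$, or
\item[(b)] a Lawlor neck, up to a rigid motion.
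\end{itemize}
\end{theorem}

\noindent Lawlor necks are recalled in Example \ref{ex:Lawlor}. The translation in (a), which is left implicit in \cite{LLS}, cannot be detected by a blow-down. In \cite{LLS} the flow is also assumed to be almost calibrated. That this is unnecessary was shown by Chang, Qiu and Zhang \cite{CQZ1}, by passing to Legendrian mean curvature flow.

The proof in \cite{LLS} has three parts. An adaptation of Neves' structure theory \cite{Neves,NevesSurvey} shows that the flow is static. A \L ojasiewicz--Simon inequality then controls its ends. Finally, the uniqueness theorem of Imagi, Joyce and Oliveira dos Santos \cite{IJO}, which rests on Fukaya categories, identifies it.

The last part can now be replaced by two recent results. If the planes have the same Lagrangian angle, the angles between them add up to $k\pi$ with $1\leq k\leq n-1$. Li and Wang \cite{LW}, building on Lee \cite{Lee}, treat $k\in\{1,n-1\}$ by a trace inequality and a comparison with the Lawlor neck. Chang, Qiu and Zhang \cite[Theorem 1.2]{CQZ2} treat $2\leq k\leq n-2$ by a different method, using Nance's quaternionic calibrations \cite{Nance} and analyticity of the ends at infinity. Both results apply to singular currents, which we do not consider, and both invoke the theorem of Allard and Almgren \cite{AA} on tangent cones.

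We use none of these results. Apart from elementary analysis, we need only the monotonicity formulae, the regularity theorems of Allard and White, Simons' inequality, and Lawlor's construction of the necks. The simplifications are as follows.

In Section \ref{sec:static} we show that the flow is static. We keep Neves' idea of comparing the primitive of the Liouville form at two times \cite[Corollary 4.3]{NevesSurvey}. The structure theory, with its isoperimetric and Poincar\'e inequalities, is replaced by one oscillation estimate (Lemma \ref{lem:osc}). Localising in the value of the primitive, as we do there, is close in spirit to \cite{CQZ1}.

In Section \ref{sec:ends} a single application of the maximum principle to $|A|^{(n-2)/(n+1)}$ gives both the uniqueness of the blow-down and almost optimal decay of the ends.

In Section \ref{sec:necks} we treat all values of $k$ with one inequality for the principal minors of a unitary matrix (Lemma \ref{lem:three}). The inequality reverses when a sum of two angles passes $\pi$. The reversed form, with Stokes' theorem, rules out $2\leq k\leq n-2$, and the other form gives the trace inequality of Li and Wang. The underlying trigonometric identity and the final comparison with the neck are due to them \cite{LW}; our version of the comparison avoids their analysis of the equality case.

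Section \ref{sec:surfaces} deals with $n=2$, and Section \ref{sec:proof} assembles the proof.

\section{Preliminaries}\label{sec:prelim}

\subsection{Lagrangian mean curvature flow}
Write $z=x+iy$ for the position vector in $\C^n$, $r=|z|$, and $J$ for multiplication by $i$. Let $\omega=\sum\rd x_j\wedge\rd y_j$, $\Omega=\rd z_1\wedge\dots\wedge\rd z_n$ and $\lambda=x\cdot\rd y-y\cdot\rd x$. An oriented Lagrangian $L$ is \emph{zero-Maslov} if $\Omega|_L=e^{i\theta}\vol_L$ for a real function $\theta$, and then $H=J\nabla\theta$. It is \emph{special Lagrangian} if $\theta$ is constant, and \emph{exact} if $\lambda|_L=\rd\beta$ for a function $\beta$. In that case
\begin{equation}\label{eq:beta}
\nabla\beta=Jz^\perp,\qquad \Delta\beta=\langle Jz,H\rangle .
\end{equation}

An \emph{ancient solution} is a smooth family of Lagrangian immersions $F_t:M\to\C^n$, $t<0$, with $\partial_tF=H$, which is proper on $M\times I$ for each compact interval $I$. Functions, integrals and connectedness on $L_t=F_t(M)$ always refer to $M$, which may be disconnected. We assume that
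\begin{equation}\label{eq:bounds}
\Ha^n(L_t\cap B_\rho(z))\leq\Lambda\rho^n\quad\text{and}\quad|\theta|\leq\Lambda\qquad\text{for all }t,z,\rho.
\end{equation}
Along an exact zero-Maslov flow, $\theta$ and $\beta$ can be chosen so that (see \cite{Neves})
\begin{equation}\label{eq:evol}
(\partial_t-\Delta)\theta=0,\qquad(\partial_t-\Delta)\beta=-2\theta .
\end{equation}
The blow-down hypothesis means that for some $\sigma_i\to\infty$ and every $t<0$, the area measures of $L^i_t=\sigma_i^{-1}L_{\sigma_i^2t}$ converge to $P_1+P_2$, the sum of the area measures of the two planes.

\subsection{Monotonicity and regularity}
Fix $p\in M$ and $t_1<t_0<0$, and put
\[
z_0=F_{t_0}(p),\qquad\Phi=\frac{e^{-|z-z_0|^2/4(t_0-t)}}{(4\pi(t_0-t))^{n/2}},\qquad S=H+\frac{(z-z_0)^\perp}{2(t_0-t)} .
\]
If $f\geq0$ is smooth and bounded and $(\partial_t-\Delta)f\leq g$ with $g\geq0$, then Huisken's formula \cite{Huisken,Ecker} gives
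\begin{equation}\label{eq:Huisken}
f(p,t_0)+\int_{t_1}^{t_0}\!\!\int_{L_t}f|S|^2\Phi\;\leq\;\int_{L_{t_1}}f\Phi+\int_{t_1}^{t_0}\!\!\int_{L_t}g\,\Phi .
\end{equation}
(The errors from cutting off at infinity vanish in the limit, by \eqref{eq:bounds}.)

We use White's theorem in the following standard form.

\begin{theorem}[\cite{White}, see also \cite{Ecker}]\label{thm:White}
Consider a sequence of smooth mean curvature flows, properly immersed in an open set $U$ for $a<t<0$. Suppose that at each time their area measures converge in $U$ to that of a fixed plane with multiplicity one. Then they converge to the plane smoothly, with one sheet, uniformly on $K\times[b,0)$ for each compact $K\subset U$ and $b>a$.
\end{theorem}

\noindent Allard's theorem \cite{Allard} gives the same conclusion for stationary integral varifolds converging to a smooth submanifold with multiplicity one. Recall also that such a varifold in $\C^n$ has density at least one at infinity, with equality only for a plane, and that its blow-downs are cones if this density is finite.

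\subsection{Lawlor necks}
Let $P_1,P_2$ be transverse Lagrangian planes on which $\Imm\Omega$ vanishes. Whichever plane is listed first, an element of $\mathrm{SU}(n)$ brings them to the form
\begin{equation}\label{eq:normal}
P_1=\R^n,\quad P_2=\diag(e^{i\phi_1},\dots,e^{i\phi_n})\R^n,\quad \phi_j\in(0,\pi),\quad\textstyle\sum\phi_j\in\pi\mathbb Z .
\end{equation}

\begin{ex}\label{ex:Lawlor}
For $n\geq3$ and $a_1,\dots,a_n>0$, let $Q(s)=s^{-2}\big(\prod_j(1+a_js^2)-1\big)$ and
\[
\psi_j(s)=\int_{-\infty}^s\frac{a_j\,\rd t}{(1+a_jt^2)\sqrt{Q(t)}},\qquad\gamma_j(s)=e^{i\psi_j(s)}\sqrt{a_j^{-1}+s^2}.
\]
The \emph{Lawlor neck} is
\[
N=\{(\gamma_1(s)e_1,\dots,\gamma_n(s)e_n):s\in\R,\ e\in\mathcal S^{n-1}\}.
\]
By \cite{Lawlor} (see \cite[Example 3.9]{IJO}), $N$ is a properly embedded special Lagrangian with $\theta=0$. It is asymptotic to the planes \eqref{eq:normal} with $\phi_j=\psi_j(\infty)$, and $\sum\phi_j=\pi$. Every $\phi\in(0,\pi)^n$ with sum $\pi$ occurs, and scaling $(a_j)$ dilates $N$.

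For $n=2$, put $w_1=x_1+ix_2$ and $w_2=y_1-iy_2$. As in \cite[\S2.3]{LLS}, the Lawlor necks are the exact smooth conics asymptotic to $P_1\cup P_2$, namely
\begin{equation}\label{eq:conic}
w_2(w_1-w_2\cot\phi_1)=c,\qquad c\in\R\setminus\{0\}.
\end{equation}
\end{ex}

\section{The flow is static}\label{sec:static}

In this section $(L_t)$ is as in Theorem \ref{thm:main}. We begin with an estimate that does not involve the blow-down.

\begin{lem}\label{lem:osc}
There is $C_0=C_0(n,\Lambda)$ such that, for all $t_0<0$ and $\rho>0$, the oscillation of $\beta$ on each connected component of $L_{t_0}\cap B_\rho$ is at most $C_0\rho^2$.
\end{lem}

\begin{proof}
Rescale and shift time so that $\rho=1$ and $t_0=0$. The function $u=\beta+2t\theta$ solves the heat equation, and $\nabla u=J(z^\perp-2tH)$. Fix $p$ with $z_0=F_0(p)\in B_1$. Since $z^\perp-2tH=z_0^\perp-2tS$, we have $|\nabla u|\leq1+2|S|$ for $-1\leq t<0$. So \eqref{eq:bounds}, and \eqref{eq:Huisken} with $f=1$, give
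\[
\int_{-1}^0\int_{L_t}|\nabla u|^2\Phi\leq C_1(n,\Lambda).
\]
Choose a smooth $\chi:\R\to[0,1]$ with $\chi(0)=1$ and $|\chi''|\leq1/(2C_1)$, supported in an interval $(-K,K)$ with $K=K(C_1)$. Let $b=\beta(p,0)$. Applying \eqref{eq:Huisken} to $f=\chi(u-b)$, for which $(\partial_t-\Delta)f=-\chi''|\nabla u|^2$, we find
\[
\frac12\leq\int_{L_{-1}}\chi(u-b)\,\Phi\leq\int_{L_{-1}\cap\{|u-b|<K\}}e^{-|z|^2/8}.
\]
For values of $b$ at least $2K$ apart the sets on the right are disjoint, while $\int_{L_{-1}}e^{-|z|^2/8}\leq C(n,\Lambda)$. Hence $\beta$ takes a bounded number of $2K$-separated values on $L_0\cap B_1$. Its values on a component form an interval, which therefore has bounded length.
\end{proof}

\begin{prop}\label{prop:static}
The flow satisfies $H\equiv0$.
\end{prop}

\begin{proof}
By Theorem \ref{thm:White}, on each annulus about $0$ and each time interval $[-T,0)$, the flows $L^i_t$ consist of two graphs converging smoothly to $P_1$ and $P_2$. In particular their velocities tend to zero there. Along a subsequence, $\theta$ converges on the graphs over $P_j$ to a constant $\theta_j$.

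Suppose that $\theta_1=\theta_2$. Apply \eqref{eq:Huisken} at any $(p,t_0)$ with $f=(\theta-\theta_1)^2$, $g=0$ and $t_1=-\sigma_i^2$. After rescaling by $\sigma_i^{-1}$, the above convergence and \eqref{eq:bounds} show that the right-hand side tends to zero. Thus $\theta\equiv\theta_1$ and $H\equiv0$.

Suppose that $\theta_1\neq\theta_2$, and choose $\delta>0$ with $C_0\delta^2<|\theta_1-\theta_2|$. Pick $p^i_j\in M$ whose images in $L^i_{-2}$ converge to a point of $P_j\cap\partial B_{\delta/2}$. These images move by $o(1)$ during $[-2,0)$. By \eqref{eq:beta} and \eqref{eq:evol}, the rescaled primitives satisfy $\partial_t\beta^i(p^i_j,t)\to-2\theta_j$. So $\beta^i(p^i_1,t)-\beta^i(p^i_2,t)$ changes by $2(\theta_2-\theta_1)+o(1)$ between $t=-2$ and $t=-1$. At one of these two times, say $s$, its modulus exceeds $C_0\delta^2$; we may assume that $s$ is independent of $i$. By Lemma \ref{lem:osc}, the preimage of $B_\delta$ at time $s$ is a disjoint union of open sets $M^i_1\ni p^i_1$ and $M^i_2\ni p^i_2$.

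For large $i$ no point can cross the annulus $B_\delta\setminus B_{3\delta/4}$ during $[s,0)$. Hence, in $B_{3\delta/4}$ and for these times, $L^i_t$ is the union of two properly immersed flows, parametrised by $M^i_1$ and $M^i_2$. For $0<\eta<\delta/2$, the graph over $P_j$ in $B_{3\delta/4}\setminus B_\eta$ is connected and contains $p^i_j$, so it belongs to the $j$th flow. The area in $B_\eta$ is at most $\Lambda\eta^n$. The $j$th flow therefore converges to $P_j$ with multiplicity one in all of $B_{3\delta/4}$.

Theorem \ref{thm:White} now gives $|A|\leq1$ on $L^i_t\cap B_{\delta/2}$ for $-\frac12\leq t<0$ and large $i$. Undoing the rescaling and letting $i\to\infty$, we get $A\equiv0$.
\end{proof}

\section{Asymptotics of the ends}\label{sec:ends}

In Sections \ref{sec:ends}--\ref{sec:surfaces} we assume that
\begin{equation}\label{eq:standing}
\begin{gathered}
L\text{ is a connected, exact, properly immersed Lagrangian with }\theta=0,\\
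\text{and }\sigma_i^{-1}L\to P_1+P_2\text{ for some }\sigma_i\to\infty,\text{ where }P_1,P_2\text{ are transverse.}
\end{gathered}
\end{equation}
Then $L$ has density two at infinity, and $\Imm\Omega$ vanishes on both planes. Until Section \ref{sec:surfaces} we take $n\geq3$.

\subsection{A differential inequality}
The exponent in the next lemma is that of Calder\'on and Zygmund \cite{CZ} for third derivatives of harmonic functions. Obtaining curvature decay from an improved Kato inequality is a familiar idea, see \cite{BKN}.

\begin{lem}\label{lem:Kato}
Let $p=\frac{n-2}{n+1}$. Where $A\neq0$ we have $\Delta|A|^p\geq-C(n)|A|^{p+2}$.
\end{lem}

\begin{proof}
Simons' inequality \cite{Simons} states that $\langle A,\Delta A\rangle\geq-C|A|^4$, and
\[
\Delta|A|^p=p|A|^{p-2}\Big(\langle A,\Delta A\rangle+|\nabla A|^2-\tfrac{n+4}{n+1}\big|\nabla|A|\big|^2\Big).
\]
The cubic form $\langle A(\cdot,\cdot),J\cdot\rangle$ is symmetric and trace-free, and by the Codazzi equation so is its covariant derivative. It is thus enough to show that $|T(e,\cdot)|^2\leq\frac{n+1}{n+4}|T|^2$ for trace-free symmetric $4$-tensors $T$ and unit vectors $e$.

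Identify trace-free symmetric $m$-tensors with the space $\mathcal P_m$ of harmonic polynomials of degree $m$ in $\xi\in\R^n$. Use the inner product for which $\partial_j$ is adjoint to multiplication by $\xi_j$. Let $\kappa_m$ be the squared norm of $\partial_1:\mathcal P_m\to\mathcal P_{m-1}$. The adjoint of $\partial_1$ sends $q\in\mathcal P_m$ to $\xi_1q-|\xi|^2\partial_1q/(n+2m-2)$, whose squared norm is $\|q\|^2+\frac{n+2m-4}{n+2m-2}\|\partial_1q\|^2$. So $\kappa_1=1$ and $\kappa_{m+1}=1+\frac{n+2m-4}{n+2m-2}\kappa_m$, giving $\kappa_4=4\frac{n+1}{n+4}$. Since $\sum_j\|\partial_jq\|^2=4\|q\|^2$ on $\mathcal P_4$, this is the required bound.
\end{proof}

\subsection{The expansion at infinity}

\begin{prop}\label{prop:ends}
After a translation, $L$ agrees outside a compact set with the two graphs $\{\xi+JDf_j(\xi):\xi\in P_j\}$, where $f_j\in C^\infty(P_j)$ and, for constants $c_j$,
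\begin{equation}\label{eq:expansion}
Df_j=c_j\frac{\xi}{|\xi|^{n}}+O(|\xi|^{-n}),\qquad D^2f_j=c_jD\Big(\frac{\xi}{|\xi|^{n}}\Big)+O(|\xi|^{-n-1}).
\end{equation}
\end{prop}

\begin{proof}
\textbf{Step 1:} \emph{Nearby blow-downs are pairs of planes.}
Let $\mathcal D(\rho)$ be the distance from $\rho^{-1}L$ to $P_1+P_2$, in a metric inducing weak convergence of Radon measures. It is continuous in $\rho$, and $\mathcal D(\sigma_i)\to0$. By Allard's theorem there is $\delta>0$ such that any blow-down of $L$ within distance $\delta$ of $P_1+P_2$ consists, away from $0$, of two disjoint smooth cones of multiplicity one. Their densities add up to two, so they are transverse planes. By Allard's theorem again, the convergence to such a blow-down is smooth away from $0$.

Let $\rho_i\in(\sigma_i,\infty]$ be the first radius after $\sigma_i$ at which $\mathcal D=\delta$. By the last paragraph and compactness, there are $\epsilon_i\to0$ such that, for large $i$,
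\[
r|A|\leq\epsilon_i\quad\text{and}\quad|\nabla r|\geq\tfrac12\qquad\text{on }L\cap\{\sigma_i\leq r\leq\rho_i\}.
\]

\textbf{Step 2:} \emph{Curvature decay.}
Since $\Delta r^2=2n$ and $|\nabla r|\leq1$, we have $\Delta r^{-a}\leq-a(n-2-a)r^{-a-2}$ for $a>0$. For finite $\rho\in(\sigma_i,\rho_i]$, put
\[
\Psi=\big(\epsilon_i\sigma_i^{n-1/2}r^{-n-1/2}\big)^p+\big(\epsilon_i\rho^{-1/2}r^{-1/2}\big)^p .
\]
Both $p(n+\frac12)$ and $p/2$ lie in $(0,n-2)$, so $\Delta\Psi\leq-\kappa r^{-2}\Psi$ with $\kappa=\kappa(n)>0$. On the other hand, $\Delta|A|^p\geq-C\epsilon_i^2r^{-2}|A|^p$ by Lemma \ref{lem:Kato}. For large $i$, therefore, $|A|^p/\Psi$ has no positive interior maximum on $L\cap\{\sigma_i\leq r\leq\rho\}$. It is at most $1$ on the boundary, so
\begin{equation}\label{eq:decay}
|A|\leq C\epsilon_i\big(\sigma_i^{n-1/2}r^{-n-1/2}+\rho^{-1/2}r^{-1/2}\big)\qquad\text{for }\sigma_i\leq r\leq\rho.
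\end{equation}
The integral of the right-hand side over $[\sigma_i,\rho]$ is at most $C\epsilon_i$. Following the gradient lines of $r$ inwards, we see that every tangent plane at radius $\rho$ is within $C\epsilon_i$ of one at radius $\sigma_i$. It is thus within $o(1)$ of $P_1$ or $P_2$, uniformly in $\rho$.

If infinitely many $\rho_i$ were finite, the pair of planes obtained as a limit of $\rho_i^{-1}L$ would then be $P_1+P_2$, contradicting $\mathcal D(\rho_i)=\delta$. So $\rho_i=\infty$ for large $i$, and the same reasoning shows that $P_1+P_2$ is the only blow-down. Letting $\rho\to\infty$ in \eqref{eq:decay} gives $|A|=O(r^{-n-1/2})$.

\textbf{Step 3:} \emph{The leading term.}
Outside a compact set, $L$ now consists of two Lagrangian graphs over simply connected exterior domains. Their potentials satisfy $D^2f_j\to0$ and $D^3f_j=O(|\xi|^{-n-1/2})$. Integrating, $D^2f_j=O(|\xi|^{1/2-n})$ and $Df_j$ has a limit, so the ends are asymptotic to two transverse affine planes. Move their intersection point to $0$. Then $Df_j=O(|\xi|^{3/2-n})$, and we can normalise $f_j\to0$. Extend $f_j$ smoothly to $P_j$.

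Near infinity $\Imm\det(1+iD^2f_j)=0$, so $\Delta f_j$ is a polynomial in $D^2f_j$ with no terms of degree less than three. Hence $|\Delta f_j|+|\xi||D\Delta f_j|=O(|\xi|^{3/2-3n})$, and $3n-\frac32>n+1$. As $f_j$ is the Newtonian potential of $\Delta f_j$, expanding the kernel gives \eqref{eq:expansion} with $c_j=|\mathcal S^{n-1}|^{-1}\int\Delta f_j$.
\end{proof}

From now on $L$ is translated in this way. We write $L_R$ for the compact part left after removing the graphs over $\{|\xi|>R\}$.

\begin{cor}\label{cor:Liouville}
A subharmonic function $h$ on $L$ with $|\nabla h|=O(r^{-n})$ is constant. Moreover, $c_1$ and $c_2$ are not both zero.
\end{cor}

\begin{proof}
The function $h$ is bounded, so we may take $h\geq0$. Then
\[
\int_{L_R}|\nabla h|^2\leq\int_{\partial L_R}h\,\partial_\nu h=O(R^{-1}).
\]
If $c_1=c_2=0$, this applies to $\beta$ by \eqref{eq:beta} and \eqref{eq:expansion}, and gives $z^\perp\equiv0$. Then $L$ is a cone, hence equal to the two planes, and is not connected.
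\end{proof}

\section{Uniqueness of Lawlor necks}\label{sec:necks}

\subsection{Principal minors}
For a matrix $W$ and $I\subseteq\{1,\dots,n\}$, let $W_I=\det(W_{jk})_{j,k\in I}$, with $W_\emptyset=1$. The next statement is a matrix form of the torus lemma of calibrated geometry, see \cite{Morgan}.

\begin{lem}\label{lem:torus}
If $W$ is unitary, then the vector $(W_I)_I$ is a convex combination of the corresponding vectors of diagonal unitary matrices.
\end{lem}

\begin{proof}
Write $W=\left(\begin{smallmatrix}a&u^T\\ v&V\end{smallmatrix}\right)$. By induction on $n$, it suffices to express $(W_I)_I$ as an average over unitary matrices with $u=v=0$. If $|a|=1$ there is nothing to do. Otherwise choose $\tau\in\C$ with $|a\pm\tau|=1$, and let
\[
W^\pm=(a\pm\tau)\oplus(V\mp vu^T/\tau).
\]
The matrix $W$ maps $(\mp u^T\zeta/\tau,\ \zeta)$ to $\big((\tau\mp a)u^T\zeta/\tau,\ (V\mp vu^T/\tau)\zeta\big)$. The first entries have equal modulus, so $W^\pm$ is unitary. For $1\notin I$ there is a number $m_I$ with $(V-tvu^T)_I=W_I-tm_I$ for all $t$, and $W_{I\cup\{1\}}=aW_I-m_I$. It follows that each principal minor of $W$ is the average of those of $W^+$ and $W^-$.
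\end{proof}

For $\alpha\in\R\setminus\pi\mathbb Z$ and $w\in\C$, define
\[
E(\alpha,w)=\frac{\cos\alpha-\Ree(e^{-i\alpha}w)}{\sin\alpha}=(1-\Ree w)\cot\alpha-\Imm w .
\]

\begin{lem}\label{lem:three}
Let $W$ be unitary, $m\notin I$, and $a,b\in(0,\pi)$. Then
\[
E(a,W_I)+E(b,W_{mm})-E(a+b,W_{I\cup\{m\}})
\]
is nonnegative if $a+b<\pi$, and nonpositive if $a+b>\pi$.
\end{lem}

\begin{proof}
The expression is affine in the principal minors, so by Lemma \ref{lem:torus} we may take $W$ diagonal. For $|v|=|w|=1$ we have the identity (cf.~\cite[\S3.1]{LW})
\[
E(a,v)+E(b,w)-E(a+b,vw)=\frac{\big|\sin b-\sin(a+b)\,e^{-ia}v+\sin a\,e^{-i(a+b)}vw\big|^2}{2\sin a\,\sin b\,\sin(a+b)} .
\]
Indeed, the nonconstant terms on the two sides agree, and both sides vanish at $v=w=1$. The sign is that of $\sin(a+b)$.
\end{proof}

We apply this to the Gauss map of $L$. If $e_1,\dots,e_n$ is an oriented orthonormal frame of $L$, then $U=(\rd z_j(e_k))$ lies in $\mathrm{SU}(n)$. From now on $W=UU^T:L\to\mathrm{SU}(n)$. On $L$ we have
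\begin{equation}\label{eq:W}
\rd z=W\rd\bar z,\qquad\Ree W_{jj}=1-2|\nabla y_j|^2,\qquad\Imm W_{jj}=2\langle\nabla x_j,\nabla y_j\rangle .
\end{equation}

\subsection{The sum of the angles}
Put the planes in the form \eqref{eq:normal}. Write $\phi_I=\sum_{j\in I}\phi_j$, and let $v_n$ be the volume of the unit ball in $\R^n$.

\begin{lem}\label{lem:flux}
We have $c_2=-c_1$, and for every $I$,
\begin{equation}\label{eq:flux}
\lim_{R\to\infty}\int_{L_R}\big(\cos\phi_I-\Ree(e^{-i\phi_I}W_I)\big)=2v_nc_1(n-2|I|)\sin\phi_I .
\end{equation}
\end{lem}

\begin{proof}
Let $\Omega_I$ be obtained from $\Omega$ by replacing $\rd z_j$ with $\rd\bar z_j$ for each $j\notin I$. By \eqref{eq:W}, $\Omega_I|_L=W_I\vol_L$. Since $\Omega_I$ is exact, its integral over $L_R$ is the sum of its integrals over the graphs of $JDf_1$ and $JDf_2$ above $\{|\xi|\leq R\}$, the planes being oriented by $\Ree\Omega$.

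Let $\mathcal E$ be the diagonal matrix with entries $1$ in $I$ and $-1$ elsewhere. On the two graphs, $\Omega_I$ pulls back to
\[
\det(1+i\mathcal ED^2f_1)\vol_{P_1}\qquad\text{and}\qquad e^{2i\phi_I}\det(1+i\mathcal ED^2f_2)\vol_{P_2}.
\]
Each nonconstant term in these determinants is a divergence. By \eqref{eq:expansion}, each diagonal entry of $D^2f_j$ has integral $v_nc_j+o(1)$, and the higher minors have integral $O(R^{-n})$. Therefore
\[
\int_{L_R}W_I=v_n\big(1+e^{2i\phi_I}\big)R^n+iv_n(2|I|-n)\big(c_1+e^{2i\phi_I}c_2\big)+o(1).
\]
For $I=\emptyset$ this gives $c_1+c_2=0$ and $\Ha^n(L_R)=2v_nR^n+o(1)$. For general $I$, multiply by $e^{-i\phi_I}$ and take real parts.
\end{proof}

By Corollary \ref{cor:Liouville}, we can order the planes so that $c:=c_1>0$. We do this, and choose the coordinates \eqref{eq:normal} for this ordering.

\begin{prop}\label{prop:index}
We have $\phi_1+\dots+\phi_n=\pi$.
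\end{prop}

\begin{proof}
Otherwise the sum is at least $2\pi$. Let $I=\{1,\dots,m\}$ be the first initial segment with $\phi_I\geq\pi$, and let $I'=I\setminus\{m\}$. Then $\phi_I<2\pi$, so $1<m<n$.

If $\phi_I>\pi$, then \eqref{eq:flux} gives
\[
\lim_{R\to\infty}\int_{L_R}\big(E(\phi_{I'},W_{I'})+E(\phi_m,W_{mm})-E(\phi_I,W_I)\big)=2nv_nc>0 .
\]
But the integrand is nonpositive by Lemma \ref{lem:three}.

If $\phi_I=\pi$, then \eqref{eq:flux} reads $\int_L(1-\Ree W_I)=0$. As $|W_I|\leq1$, we get $W_I\equiv1$. On the first end, however, $W=(1+iD^2f_1)(1-iD^2f_1)^{-1}$. At $\xi=(0,\dots,0,R)$, \eqref{eq:expansion} then gives $W_I=1+2imcR^{-n}+O(R^{-n-1})$, which differs from $1$ for large $R$.
\end{proof}

\subsection{Comparison with the neck}
The two lemmas and the choice of comparison functions below follow Li and Wang \cite{LW}.

\begin{lem}\label{lem:trace}
Let $B$ be a real symmetric matrix with eigenvalues $\cot\alpha_j$, where $\alpha_j\in(0,\pi)$ and $\sum\alpha_j=\pi$. Then, at every point of $L$,
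\[
\sum_{j,k}B_{jk}\langle\nabla y_j,\nabla y_k\rangle-\sum_j\langle\nabla x_j,\nabla y_j\rangle\geq0 .
\]
\end{lem}

\begin{proof}
Diagonalise $B$ by an element of $\mathrm{SO}(n)\subset\mathrm{SU}(n)$. By \eqref{eq:W}, twice the left-hand side is $\sum_jE(\alpha_j,W_{jj})$. Since $W\in\mathrm{SU}(n)$, we have $W_{\{1,\dots,n-1\}}=\overline{W_{nn}}$. Repeated use of Lemma \ref{lem:three} gives
\[
\sum_{j<n}E(\alpha_j,W_{jj})\geq E(\pi-\alpha_n,\overline{W_{nn}})=-E(\alpha_n,W_{nn}).\qedhere
\]
\end{proof}

Let $N$ be a Lawlor neck with the same angles $\phi_j$ as $L$. Proposition \ref{prop:ends} and Lemma \ref{lem:flux} apply to $N$, with no translation needed. As $s\to-\infty$ we have $\psi_j(s)\sim|s|^{-n}/(n\sqrt{a_1\cdots a_n})$, so $c_1(N)=1/(n\sqrt{a_1\cdots a_n})$. We dilate $N$ so that $c_1(N)=c$. Then the ends of $L$ and $N$ have the same leading terms in \eqref{eq:expansion}.

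\begin{lem}\label{lem:graph}
We have $N=\{G(y)+iy:y\in\R^n\setminus\{0\}\}$ for a real analytic map $G$, and $B=DG(y)$ satisfies the hypothesis of Lemma \ref{lem:trace} for every $y$. The first end of $N$ corresponds to $y\to0$, and the second to $y\to\infty$.
\end{lem}

\begin{proof}
We compute $\gamma_j'=e^{i\psi_j}(s+i/\sqrt Q)/|\gamma_j|$. Moreover $\arg(s+i/\sqrt Q)=\pi-\sum_l\psi_l$, since both sides have the same derivative and the same limit at $-\infty$. Thus $\arg\gamma_j'=\pi-\sum_{l\neq j}\psi_l\in(0,\pi)$, and $\Imm\gamma_j$ increases from $0$ to $\infty$ with positive derivative. So $y$ maps the spheres $\{s=\text{const}\}$ to a foliation of $\R^n\setminus\{0\}$ by ellipsoids, and $N$ is a graph as stated.

As $N$ is Lagrangian, $DG$ is symmetric; write its eigenvalues as $\cot\alpha_j$ with $\alpha_j\in(0,\pi)$. As $\Imm\Omega|_N=0$, the continuous function $\sum\alpha_j$ takes values in $\pi\mathbb Z$. It equals $\pi$, because $DG\to\diag(\cot\phi_j)$ as $y\to\infty$.
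\end{proof}

\begin{prop}\label{prop:neck}
$L=N$.
\end{prop}

\begin{proof}
The coordinate functions are harmonic on $L$. By Proposition \ref{prop:index} and Lemma \ref{lem:trace}, the function
\[
q=\sum_jy_j(y_j\cot\phi_j-x_j)
\]
is therefore subharmonic. This quadratic form vanishes on both planes, so $q=O(r^{2-n})$ on $L$. Far out on the first end, $q=-c|x|^{2-n}+O(|x|^{1-n})<0$. The strong maximum principle gives $q<0$ everywhere, and in particular $y\neq0$ on $L$.

We can now define a function $h$ on $L$ by
\[
\rd h=(G(y)-x)\cdot\rd y .
\]
This form is exact, because $G$ is a gradient on the simply connected set $\R^n\setminus\{0\}$ and $2x\cdot\rd y=\lambda+\rd(x\cdot y)$. By Lemmas \ref{lem:trace} and \ref{lem:graph}, $\Delta h\geq0$.

We claim that $|\nabla h|=O(r^{-n})$. On the first end of either $L$ or $N$, inverting $y=c|x|^{-n}x+O(|x|^{-n})$ gives
\[
x=\big(c/|y|\big)^{1/(n-1)}\,y/|y|+O(1).
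\]
So on the first end of $L$ we have $G(y)-x=O(1)$, while $|\nabla y|=O(r^{-n})$. The second end of $L$ lies within distance $O(r^{-n})$ of that of $N$, and $DG$ is bounded for large $y$. So there we have $G(y)-x=O(r^{-n})$, while $|\nabla y|=O(1)$. This proves the claim.

By Corollary \ref{cor:Liouville}, $\rd h=0$. The $\rd y_j$ are linearly independent on the second end, so $x=G(y)$ there. Since $L$ is connected and, being minimal, real analytic, $x=G(y)$ on all of $L$. The immersion is thus a proper local diffeomorphism onto the simply connected manifold $N$, hence a diffeomorphism.
\end{proof}

\section{Surfaces}\label{sec:surfaces}

For $n=2$ we use the classical description of special Lagrangians as complex curves.

\begin{prop}\label{prop:surface}
If $n=2$ and $L$ satisfies \eqref{eq:standing}, then $L$ is a Lawlor neck up to a rigid motion.
\end{prop}

\begin{proof}
Use the coordinates \eqref{eq:normal}, and let $w_1,w_2$ be as in Example \ref{ex:Lawlor}. The form $\rd w_1\wedge\rd w_2=\omega-i\Imm\Omega$ vanishes on $L$, so $L$ is a complex curve in these coordinates. Define $u,v$ by $u-v=2w_2$ and $u+v=2(w_1-w_2\cot\phi_1)$. The two planes are then $v=\pm u$.

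By Allard's theorem, $\sigma_i^{-1}L$ converges to the planes smoothly away from $0$. So for large $i$, $u$ maps $L\cap\{|u|<\sigma_i,\ |v|<2\sigma_i\}$ properly onto a disc with degree two. The sum and the product of the two values of $v$ over a point are holomorphic in $u$, and are bounded by $4\sigma_i$ and $4\sigma_i^2$. The functions obtained for different $i$ extend one another. By the Cauchy estimates they are polynomials, of degree at most one and two respectively.

Hence $L$ parametrises a conic with multiplicity one, and the quadratic part of its equation vanishes on both planes. After a translation, the equation is $w_2(w_1-w_2\cot\phi_1)=c$ with $c\in\C$, and $c\neq0$ as $L$ is connected. The exact form $x\cdot\rd y=\Ree(w_1\rd w_2)$ has period $\Ree(2\pi ic)$ around $|w_2|=1$. So $c$ is real, and $L$ is given by \eqref{eq:conic}.
\end{proof}

\section{Proof of the main theorem}\label{sec:proof}

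\begin{proof}[Proof of Theorem \ref{thm:main}]
By Proposition \ref{prop:static}, $L_t=L$ is a fixed minimal Lagrangian with $\sigma_i^{-1}L\to P_1+P_2$. Its density at infinity is two.

If $L$ is disconnected, it has two components of density one. These are planes, necessarily parallel to $P_1$ and $P_2$. By transversality their union is a translate of $P_1\cup P_2$, which is case (a).

If $L$ is connected, then $\theta$ is constant, and after a unitary transformation \eqref{eq:standing} holds. Proposition \ref{prop:neck} for $n\geq3$, and Proposition \ref{prop:surface} for $n=2$, give case (b).
\end{proof}

\end{document}
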